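\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\ox}{\otimes}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\rk}{rk}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\title[Rational approximation on the moduli space of stable bundles]
{Seshadri constants and rational approximation on the moduli space of
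stable bundles over a curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compute Seshadri constants of the moduli space $M$ of stable bundles of
rank $r$ and fixed determinant of degree one over a curve $\Sigma$ of genus
$g$. We do this at every point when $r=2$ and $g\geq 2$, and at every very
stable bundle when $r$ is arbitrary and $g\geq 3$. We deduce McKinnon's
conjecture on best rational approximations at these points, over any number
field over which $\Sigma$ has a point. Finally, for $\Sigma$
non-hyperelliptic, we show that the approximation constant of a very stable
bundle equals $r$ if and only if $\Sigma$ has a rational point.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Let $\Sigma$ be a smooth complex projective curve of genus $g\geq 2$, with
canonical bundle $K$, and let $\Lambda$ be a line bundle of degree one on it.
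We write $M$ for the moduli space of stable bundles of rank $r\geq 2$ and
determinant $\Lambda$. It is a Fano manifold of dimension $(r^2-1)(g-1)$,
whose Picard group is freely generated by an ample line bundle $\Theta$ with
$K_M=\Theta^{-2}$ (see~\cite{Ra}~\cite{DN}). Twisting and dualising, one sees
that any determinant of degree $\pm1 \bmod r$ gives the same variety.

The local positivity of $\Theta$ at a point $E\in M$ is measured by the
Seshadri constant
$$
  \varepsilon(E)=\inf_{C}\frac{\Theta\cdot C}{\mult_E C},
$$
where $C$ runs over all irreducible curves through $E$, of any genus.

This invariant has an arithmetic counterpart~\cite{McK}~\cite{MR1}. Suppose
that $\Sigma$ and $\Lambda$ are defined over a number field $k\subset\CC$, so
that $M$ is a fine moduli space over $k$. We normalise the absolute values of
$k$ so that the product formula holds without multiplicities, and take
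multiplicative heights relative to $k$. Let $H_\Theta$ be a height attached
to $\Theta$. Fix a place $v$, and let $d_v$ be the $v$-adic distance given by
a projective embedding of $M$. For a sequence of distinct points
$E_i\in M(k)$ converging $v$-adically to $E\in M(k)$, put
$$
  \alpha(E,\{E_i\})=\inf\{\gamma \mid
  d_v(E,E_i)^{\gamma}H_\Theta(E_i)\text{ is bounded above}\}.
$$
The approximation constant $\alpha(E)$ is the infimum of these numbers over
all such sequences. The same definition applies to any polarised variety, and
gives the value $1$ at rational points of $(\PP^1,\cO(1))$.

McKinnon~\cite{McK} conjectured that, whenever a rational point lies on a
rational curve defined over $k$, the infimum is attained by a sequence
contained in a curve. This has been proved for various rational
surfaces~\cite{McK}, for cubic surfaces whose lines are rational~\cite{MR2}
and for general points of some toric varieties~\cite{Hu}. There are further
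toric results assuming Vojta's conjecture~\cite{MS}. The conjecture is
immediate at a point lying on a line over $k$ of a projective embedding, but
the lines of $M$ do not in general cover it. To our knowledge, what is known
about the curves through a point of $M$ concerns rational curves. The lines
for $r=2$ were described by Mu\~noz~\cite{Mu}, and Hwang~\cite{Hw} and
Sun~\cite{Sun} studied the rational curves of least degree through a general
point. For $r\geq 3$, even the general results on global generation
require a power of $\Theta$ which grows with $r$
(see~\cite{Po}~\cite{Lin}).

We have two aims in this paper. The first one is to compute $\varepsilon(E)$
and $\alpha(E)$. Recall that $E$ is very stable if it has no non-zero
nilpotent map $E\to E\ox K$. Such bundles form a dense open subset of
$M$~\cite{La}. We prove that $\varepsilon(E)=r$ for all very stable $E$, on
every curve of genus $g\geq3$ (theorem~\ref{thm:sesh}). In rank two we prove,
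for every $E$ and every curve, that $\varepsilon(E)$ is $1$ if $E$ lies on a
line and $2$ if it does not (theorem~\ref{thm:sesh2}). When
$\Sigma(k)\neq\emptyset$ we obtain McKinnon's conjecture at all very stable
points for $g\geq 3$, and at all points of $M(k)$ for $r=2$
(theorems~\ref{thm:main} and~\ref{thm:main2}).

The second one is to show that $\alpha(E)$ sees the arithmetic of the curve.
For $\Sigma$ non-hyperelliptic, any very stable $E\in M(k)$ and any place
$v$, we prove that
$$
  \alpha(E)=r \iff \Sigma(k)\neq\emptyset .
$$
When $\Sigma(k)=\emptyset$ we get $\alpha(E)>r$ but not its exact value, and
we leave the conjecture open in that case. Nor do we treat, for $r\geq 3$,
the bundles which are not very stable or the case $g=2$.

In section~\ref{sec:curves} we recall the rational curves which give the
upper bounds. In section~\ref{sec:theta} we construct sections of $\Theta$
vanishing to order $r$ at a given point, and in section~\ref{sec:sesh} we
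control their base locus by working on the Jacobian. Approximation constants
are computed in section~\ref{sec:alpha}. Section~\ref{sec:rank2} deals with
all the points of $M$ in rank two.

\section{Rational curves in $M$}
\label{sec:curves}

Let $\cE$ be a family of bundles in $M$ parametrised by a variety. Then
by~\cite{DN} the pull-back of $\Theta$ to this variety is
\begin{equation}
\label{eqn:Theta}
  \det R\Gamma(\Sigma,\cE\ox F)^{-1},
  \qquad \rk F=r,\quad \deg F=r(g-1)-1,
\end{equation}
for any bundle $F$ on $\Sigma$ with these invariants. By a line in $M$ we
mean the image of a map $\PP^1\to M$ of degree one with respect to $\Theta$.

\begin{prop}[{\cite[section 3]{Mu}}]
\label{prop:lines}
Let $r=2$. For $L\in\Pic^0(\Sigma)$, the non-split extensions of
$\Lambda\ox L^{-1}$ by $L$ are stable and define a map $\PP^{g-1}\to M$ which
takes lines to lines. Every line in $M$ arises in this way.
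\end{prop}

So for $r=2$, a bundle lies on a line if and only if it has a line subbundle
of degree $0$. Two bundles which contain the same $L\in\Pic^0(\Sigma)$ are
joined by a line.

For $E\in M$, $x\in\Sigma$ and $0\neq\lambda\in E_x^*$, the Hecke transform
$E_\lambda$ is the kernel of $\lambda:E\to\CC_x$. It has determinant
$\Lambda(-x)$. It is semistable, since the subsheaves of $E$ of rank less
than $r$ have degree at most $0$. The curves in the next lemma are the Hecke
curves of Narasimhan and Ramanan~\cite{NR}.

\begin{lem}
\label{lem:hecke}
Suppose that $r=2$, or that $g\geq3$ and $E$ is very stable. For any
$x\in\Sigma$ there is a map $f:\PP^1\to M$ with $f(0)=E$ and
$\deg f^*\Theta=r$, whose image consists of bundles containing a fixed Hecke
transform of $E$ at $x$. If $E$ and $x$ are defined over $k$, then $f$ can be
taken over $k$.
\end{lem}

\begin{proof}
First we check that $E_\lambda$ is stable for all but finitely many
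$[\lambda]$. In the second case, a subbundle $S\subset E$ of degree $0$ and
rank $0<j<r$ would have $\chi(S^*\ox E/S)=j-j(r-j)(g-1)<0$. Serre duality
would give a non-zero map $E/S\to S\ox K$, and so a nilpotent map
$E\to E\ox K$. Hence there is no such $S$, and all the $E_\lambda$ are stable.

For $r=2$ it is enough to see that $E$ has finitely many line subbundles of
degree $0$. If $L_1$, $L_2$ are two of them, then $E/(L_1\oplus L_2)=\CC_y$
for some $y$. They are not isomorphic, since otherwise a combination of the
two inclusions would vanish at $y$ and destabilise $E$. A third one satisfies
$L_3(-y)\subset L_1\oplus L_2$, so
$L_3(-y)\cong L_1(-y_1)\cong L_2(-y_2)$ for some points $y_1$, $y_2$. As
$g\geq2$, the non-trivial bundle $L_1\ox L_2^{-1}$ can be written as
$\cO(y_1-y_2)$ in at most two ways. This leaves finitely many choices for
$L_3$.

Now take $E_\lambda$ stable. The bundles $E'\supset E_\lambda$ with quotient
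$\CC_x$ are parametrised by the projective space of lines in the fibre
$E_\lambda(x)_x$. They are stable, because a proper subbundle of positive
degree would meet $E_\lambda$ in a subsheaf of degree at least $0$. Choose a
$\PP^1$ in this projective space through the point $E$. The corresponding
family is an extension
$$
  0\to E_\lambda\boxtimes\cO_{\PP^1}\to\cE\to\cO_{x\times\PP^1}(-1)\to0,
$$
so $\Theta$ has degree $r$ on it by~\eqref{eqn:Theta}. As $k$ is infinite,
all the choices can be made over $k$.
\end{proof}

\section{Theta functions of Hecke transforms}
\label{sec:theta}

To bound $\varepsilon(E)$ from below we need sections of $\Theta$ which are
very singular at $E$. We obtain them from the theta functions of the bundles
$E_\lambda$. For $r=2$ these form the pencils used by Beauville~\cite{Be}.

Put $B=\Pic^{g-1}(\Sigma)$ and let $p$, $q$ be the projections of
$\Sigma\times B$ to $B$ and $\Sigma$. Let $\cP$ be a Poincar\'e bundle which
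is trivial on $x_0\times B$ for some $x_0$. Then $x\mapsto\cP_x$ is an
embedding $i:\Sigma\hookrightarrow\Pic^0(B)$. For a bundle $F$ on $\Sigma$
and a reduced divisor $D$ of large degree, $Rp_*(F\ox\cP)$ is represented by
the map of vector bundles
\begin{equation}
\label{eqn:complex}
  u:\ \cK^0=p_*(F(D)\ox\cP)\longrightarrow\cK^1=p_*(F(D)|_D\ox\cP),
\end{equation}
where $\rk\cK^0-\rk\cK^1=\deg F$. Enlarging $D$ adds locally an acyclic
summand, so nothing below depends on $D$. The line bundle
$T_F=\det\cK^1\ox(\det\cK^0)^{-1}$ is multiplicative in exact sequences, so
it depends only on the rank and determinant of $F$.

If $\deg F=0$, the section $\theta_F=\det u$ of $T_F$ vanishes exactly at
those $N\in B$ with $H^0(F\ox N)\neq0$. For line bundles of degree $0$ we get
the translates of the theta divisor, no two of which are linearly equivalent.
So for bundles of degree $0$ and a given rank, the $T_F$ are ample and
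algebraically equivalent, and
\begin{equation}
\label{eqn:det}
  T_F\cong T_{F'}\iff\det F\cong\det F'.
\end{equation}

Now form~\eqref{eqn:complex} over $B\times M$, for a universal bundle $\cE$.
The ranks of $\cK^0$ and $\cK^1$ differ by one, and
$\Pic(B\times M)=\Pic B\times\Pic M$. So after twisting $\cE$ by a line bundle
on $M$ we may assume that $\det\cK^1\ox(\det\cK^0)^{-1}$ is the pull-back of
a line bundle $T$ on $B$. Taking $F=N^{\oplus(r-1)}\oplus N(-x)$
in~\eqref{eqn:Theta}, with $N\in B$, we find that
\begin{equation}
\label{eqn:norm}
  \det\cE_x\cong\Theta,\qquad\text{where }\cE_x=\cE|_{x\times M}.
\end{equation}

The maximal minors of $u$ define a section of $\cK^0\ox T$ which is killed by
$u$, that is, a section $s$ of $\cE\ox\cP\ox T$ on $\Sigma\times B\times M$.
For $E\in M$ let $W(E)\subset B$ be the subscheme defined by these minors.
Its points are the $N$ with $H^1(E\ox N)\neq0$. The restriction
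$s_E(N)\in H^0(E\ox N)$ of $s$ is zero if $N\in W(E)$, and is a basis of
$H^0(E\ox N)$ otherwise.

For $x\notin D$, the complex $Rp_*(E_\lambda\ox\cP)$ is represented by
$$
  (u,\lambda\circ\mathrm{ev}_x):\cK^0\to\cK^1\oplus\cP_x .
$$
Hence $T_{E_\lambda}=T\ox\cP_x$. Expanding the determinant along the last row
gives $\theta_{E_\lambda}=\pm\lambda(s_E|_{x\times B})$.

Let $\Gamma=q_*(\cP\ox T)$. Since $T\ox\cP_x$ is ample, this is a vector
bundle on $\Sigma$ with fibres $H^0(B,T\ox\cP_x)$. We regard $s$ as a map
$$
  \sigma:\Gamma^*\to\cE
$$
on $\Sigma\times M$, with restrictions $\sigma_E:\Gamma^*\to E$. The
transpose of $\sigma_E$ at $x$ is $\lambda\mapsto\pm\theta_{E_\lambda}$, and
we call its image $\Pi_x(E)\subset\Gamma_x$. Evaluation at $N\in B$ gives a
map $e_N:N^{-1}\to\Gamma^*$, defined up to scalars, such that
\begin{equation}
\label{eqn:eN}
  s_E(N)=\sigma_E\circ e_N .
\end{equation}
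As $N$ runs over any dense open subset of $B$, the images of the $e_N$ span
every fibre of $\Gamma^*$.

\begin{defn}
\label{def:regular}
We call $E\in M$ regular if $\sigma_E$ is surjective, i.e.\ if
$\theta_{E_\lambda}\neq0$ for all $x$ and $\lambda$. For regular $E$ and $E'$
we put
$$
  Y(E,E')=\{x\in\Sigma\mid\Pi_x(E)\cap\Pi_x(E')\neq0\}.
$$
We write $U_E$ for the set of regular $E'$ with $Y(E,E')=\emptyset$.
\end{defn}

Thus $x\in Y(E,E')$ when some Hecke transforms of $E$ and $E'$ at $x$ have
the same theta divisor. The fibre of $\ker\sigma_E$ at $x$ is the annihilator
of $\Pi_x(E)$, so $Y(E,E')$ is also the support of the cokernel of
\begin{equation}
\label{eqn:map}
  \sigma_{E'}:\ker\sigma_E\to E'.
\end{equation}
As $\Sigma$ is proper, the regular locus and $U_E$ are open in $M$.

\begin{lem}
\label{lem:wedge}
Let $E\neq E'$ be regular points of $M$.
\begin{enumerate}
\item Some section of $\Theta$ vanishes at $E$ and not at $E'$.
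\item If $Y(E,E')\neq\Sigma$, some section of $\Theta$ vanishes to order at
least $r$ at $E$ and does not vanish at $E'$.
\item The rational map given by $H^0(M,\Theta\ox\fm_E^r)$ is defined and
injective on $U_E$.
\end{enumerate}
\end{lem}

\begin{proof}
By~\eqref{eqn:norm}, any $\gamma_1,\dots,\gamma_r\in\Gamma_x^*$ give a section
\begin{equation}
\label{eqn:wedge}
  \sigma(\gamma_1)\wedge\dots\wedge\sigma(\gamma_r)\in H^0(M,\Theta).
\end{equation}
Its order at $E$ is at least the number of $\gamma_j$ lying in
$(\ker\sigma_E)_x$. It is non-zero at $E'$ when the $\sigma_{E'}(\gamma_j)$
form a basis of $E'_x$.

The map~\eqref{eqn:map} is non-zero, for otherwise $E$ would surject onto
$E'$. So we can choose such a basis with $\gamma_1\in(\ker\sigma_E)_x$, which
proves (1). If $x\notin Y(E,E')$ we can take all the $\gamma_j$ in
$(\ker\sigma_E)_x$, which proves (2).

If $E'\in U_E$, then~\eqref{eqn:map} is surjective. The values at $E'$ of the
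sections~\eqref{eqn:wedge} with all $\gamma_j\in(\ker\sigma_E)_x$ are the
Pl\"ucker coordinates of the quotient $(\ker\sigma_E)_x\to E'_x$. So the image
of $E'$ under the rational map determines the kernel of~\eqref{eqn:map} at
every $x$, and hence determines $E'$.
\end{proof}

\section{Seshadri constants at very stable bundles}
\label{sec:sesh}

We are going to compute $Y(E,E')$ by finding which theta functions vanish on
$W(E)$.

\begin{lem}
\label{lem:integral}
Let $g\geq3$ and let $E$ be very stable. Then $W(E)$ is reduced and
irreducible, of codimension $2$ in $B$.
\end{lem}

\begin{proof}
Let $G$ be the Quot scheme of rank one subsheaves $L\subset E^*$ of degree
$1-g$. Since $H^1(E\ox N)^*=\Hom(N\ox K^{-1},E^*)$, the map $L\mapsto L\ox K$
takes $G$ onto the support of $W(E)$, and its fibres are projective spaces.
The obstruction space $\Ext^1(L,E^*/L)$ is dual to $\Hom(E^*/L,L\ox K)$. This
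vanishes, since a non-zero element gives a nilpotent map $E^*\to E^*\ox K$.
So $G$ is smooth of dimension $\chi(L^{-1}\ox E^*/L)=g-2$. Every component of
the determinantal scheme $W(E)$ has codimension at most $2$, so it has
codimension exactly $2$. In particular $W(E)$ is Cohen--Macaulay.

Filtering $E$ by line bundles exhibits $(\cK^0)^*$ as an iterated extension
of duals of Picard bundles, which are ample~\cite[section 2]{FL}. Also
$\cK^1$ is a sum of line bundles $\cP_y\in\Pic^0(B)$. Thus
$(\cK^0)^*\ox\cK^1$ is ample. By the theorem of Fulton and
Lazarsfeld~\cite{FL}, a degeneracy locus of such a map is non-empty and
connected if its expected dimension is positive. This applies to $W(E)$, as
$g\geq3$. Therefore $G$ is connected, hence irreducible, and so is $W(E)$.

Comparing dimensions, a general $N\in W(E)$ has $h^1(E\ox N)=1$ and
$h^0(E\ox N)=2$. Let $\tau$ span $\Hom(E\ox N,K)$. The tangent space of $W(E)$
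at $N$ is the annihilator of the image of $\tau:H^0(E\ox N)\to H^0(K)$. This
map is injective, because if $t\neq0$ and $\tau(t)=0$ then
$t\ox\tau:E\to E\ox K$ is non-zero and nilpotent. So $W(E)$ is smooth at $N$.
Being Cohen--Macaulay and generically reduced, it is reduced.
\end{proof}

The next computation is an analogue in higher rank of the determination of
the theta-dual of $W_{g-2}$ by Pareschi and Popa~\cite{PP}.

\begin{prop}
\label{prop:fourier}
Let $E\in M$ be such that $W(E)$ has codimension $2$, and let $I$ be its
ideal sheaf. Then $E$ is regular and, for $\xi\in\Pic^0(B)$,
$$
  H^0(B,I\ox T\ox\xi)=
  \begin{cases}
   \Pi_x(E), & \xi=\cP_x,\\
   0, & \xi\notin i(\Sigma).
  \end{cases}
$$
\end{prop}

\begin{proof}
The Hilbert--Burch theorem gives an exact sequence
\begin{equation}
\label{eqn:HB}
  0\to(\cK^1)^*\to(\cK^0)^*\xrightarrow{\,s_E\,}I\ox T\to0 .
\end{equation}
Take $x\notin D$ and suppose that $\theta_{E_\lambda}=0$. Then the section
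$\lambda\circ\mathrm{ev}_x$ of $(\cK^0)^*\ox\cP_x$ comes from a section of
$(\cK^1)^*\ox\cP_x$. The latter bundle is a sum of non-trivial elements
$\cP_y^{-1}\ox\cP_x$ of $\Pic^0(B)$, so it has no sections. But
$\lambda\circ\mathrm{ev}_x\neq0$, as $E(D)\ox N$ is globally generated. Hence
$E$ is regular, and $\Pi_x(E)$ is an $r$-dimensional subspace of
$H^0(I\ox T\ox\cP_x)$.

By~\eqref{eqn:HB} and relative duality,
$I\ox T\cong Rp_*(E^*\ox K\ox\cP^{-1})[1]$. Therefore
$$
  H^0(B,I\ox T\ox\xi)\cong
  \mathbb{H}^1\bigl(\Sigma,E^*\ox K\ox Rq_*(\cP^{-1}\ox\xi)\bigr).
$$
The derived direct image of the Poincar\'e bundle of a $g$-dimensional
abelian variety is the skyscraper sheaf at the origin, placed in degree
$g$~\cite[section 13]{Mum}. By base change,
$Rq_*(\cP^{-1}\ox\xi)\cong Li^*\CC_\xi[-g]$. This is zero if
$\xi\notin i(\Sigma)$. If $\xi=\cP_x$, the Koszul resolution of the smooth
curve $i(\Sigma)$, of codimension $g-1$, shows that its lowest cohomology
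sheaf is $\CC_x$, in degree $1$. So in this case $H^0(I\ox T\ox\xi)$ has
dimension $r$.
\end{proof}

\begin{cor}
\label{cor:divisors}
Let $E$ be as in proposition~\ref{prop:fourier}. Let $F$ be a bundle of degree
$0$ and rank $1\leq j\leq r$ such that $\theta_F$ is non-zero and vanishes on
the scheme $W(E)$. Then $j=r$ and $\det F\cong\Lambda(-x)$ for some
$x\in\Sigma$.
\end{cor}

\begin{proof}
If $j=r$, then $T_F\cong T\ox\cP_x=T_{E_\lambda}$ for some $x$ by
proposition~\ref{prop:fourier}, and we apply~\eqref{eqn:det}. If $j<r$, we may
apply this to $F\oplus L\oplus\cO^{\oplus(r-j-1)}$ for any
$L\in\Pic^0(\Sigma)$. Then every line bundle of degree $0$ is of the form
$\Lambda(-x)$, which is impossible for $g\geq2$.
\end{proof}

\begin{prop}
\label{prop:Y}
Let $g\geq3$ and let $E\neq E'$ be very stable points of $M$. Then $Y(E,E')$
is finite. If $\Sigma$ is not hyperelliptic, it has at most one point.
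\end{prop}

\begin{proof}
Both bundles are regular by lemma~\ref{lem:integral} and
proposition~\ref{prop:fourier}. Let $S\subset E'$ be the image
of~\eqref{eqn:map}, so that $Y(E,E')$ is the support of $E'/S$. We may suppose
that $S\neq E'$.

First, $H^0(S\ox N)\neq0$ for all $N\in W(E)$. Indeed, if $W(E)$ were
contained in $W(E')$, the two schemes would be equal by
lemma~\ref{lem:integral}. Proposition~\ref{prop:fourier} would then give
$\Pi_x(E)=\Pi_x(E')$ for all $x$, so $\ker\sigma_E=\ker\sigma_{E'}$ and
$E\cong E'$. Thus a general $N\in W(E)$ has $s_E(N)=0$ and $s_{E'}(N)\neq0$.
By~\eqref{eqn:eN}, $e_N$ takes values in $\ker\sigma_E$, and so $s_{E'}(N)$ is
a section of $S\ox N$. The claim follows by semicontinuity. In particular
$S\neq0$.

Next, $H^0(S\ox N_1)=0$ for some $N_1\in B$. Otherwise $s_{E'}(N)$, which
spans $H^0(E'\ox N)$ for $N\notin W(E')$, would take values in $S$ for all
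these $N$. But these sections span every fibre of $E'$, since $\sigma_{E'}$ is
surjective. This contradicts $S\neq E'$.

Put $c=h^1(S\ox N_1)=-\deg S$. If $c>0$, choose a non-zero map
$\tau:S\ox N_1\to K$ and any point $z_1$ at which it does not vanish. Enlarge
$S$ by allowing a simple pole at $z_1$ in a direction which is not killed by
$\tau$. As $\tau$ does not extend to the larger bundle, $h^1$ drops by one and
$h^0$ remains zero. After $c$ such steps we have a bundle $F\supset S$ of
degree $0$ and of the same rank as $S$, with
$$
  H^0(F\ox N_1)=0,\qquad \det F=(\det S)(z_1+\dots+z_c).
$$
At each step all but finitely many points $z_j$ are allowed.

The section $\theta_F$ is non-zero and vanishes on $W(E)$, which is reduced.
By corollary~\ref{cor:divisors}, $S$ has rank $r$, so $Y(E,E')$ is finite. It
is the support of the divisor $Z$ of $\det S\to\det E'$, which has degree
$c+1$. The corollary also says that $Z-z_1-\dots-z_c$ is linearly equivalent
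to a point. If $c\geq1$, we let $z_c$ vary and find that the degree two class
$Z-z_1-\dots-z_{c-1}$ moves in a pencil. So $c=0$ unless $\Sigma$ is
hyperelliptic.
\end{proof}

\begin{thm}
\label{thm:sesh}
Let $g\geq3$ and $r\geq2$. Then $\varepsilon(E)=r$ for every very stable
$E\in M$.
\end{thm}

\begin{proof}
Lemma~\ref{lem:hecke} gives $\varepsilon(E)\leq r$. An irreducible curve $C$
through $E$ contains another very stable point $E'$. By
proposition~\ref{prop:Y} and lemma~\ref{lem:wedge}, there is a divisor in
$|\Theta|$ which has multiplicity at least $r$ at $E$ and does not contain
$C$. Hence $\Theta\cdot C\geq r\mult_EC$.
\end{proof}

\section{Computation of $\alpha(E)$}
\label{sec:alpha}

In this section $\Sigma$ and $\Lambda$ are defined over the number field $k$,
and $v$ is any place of $k$. We pass from sections to approximations by the
Liouville inequality of McKinnon and Roth~\cite{MR2}, in the following form.

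\begin{lem}
\label{lem:liouville}
Let $E\in M(k)$ and $e\geq1$. Let $\phi$ be the rational map given by a
$k$-basis of $H^0(M,\Theta\ox\fm_E^e)$.
\begin{enumerate}
\item If no $E_i$ is a base point of this linear system, then
$\alpha(E,\{E_i\})\geq e$.
\item Let $U\subset M$ be open and disjoint from the base locus, and suppose
that $\phi$ is injective on $U$. Then there is $\delta>0$ such that
$\alpha(E,\{E_i\})\geq e+\delta$ for all sequences in $U$.
\item Let $f:\PP^1\to M$ be defined over $k$, with $f(0)=E$ and
$\deg f^*\Theta=e$. Then some sequence in $f(\PP^1)$ has
$\alpha(E,\{E_i\})\leq e$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $t_j$ be the basis, and define $H_\Theta$ by an adelic metric on $\Theta$.
For $E'\in M(k)$ outside the base locus, the product formula gives
$$
  H(\phi(E'))=H_\Theta(E')\prod_w\max_j\|t_j(E')\|_w .
$$
Each factor is bounded independently of $E'$, and almost all of them are
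bounded by $1$. The factor at $v$ is $O(d_v(E,E')^e)$. So
\begin{equation}
\label{eqn:height}
  1\leq H(\phi(E'))\leq C\,H_\Theta(E')\,d_v(E,E')^e ,
\end{equation}
and (1) follows.

In (2), $\phi$ maps every irreducible subvariety $V\subset U$ birationally
onto its image. On a dense open subset the inverse is given by polynomials,
so there $H_\Theta$ is bounded by a constant times a power of $H\circ\phi$. By
noetherian induction there are $C'$ and $\kappa>1$ with
$H_\Theta\leq C'(H\circ\phi)^\kappa$ on all of $U(k)$. Then~\eqref{eqn:height}
shows that $H_\Theta(E')^{1-1/\kappa}d_v(E,E')^e$ is bounded away from zero on
$U(k)$, and we take $\delta=e/(\kappa-1)$.

For (3), take distinct $a_i\in k$ tending to $0$ at $v$ with $|a_i|_vH(a_i)$
bounded, as in the computation of $\alpha$ for $\PP^1$~\cite{MR1}. Then
$d_v(E,f(a_i))=O(|a_i|_v)$ and $H_\Theta(f(a_i))=O(H(a_i)^e)$. Since $f$ is
finite, a subsequence of the $f(a_i)$ consists of distinct points.
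\end{proof}

\begin{thm}
\label{thm:main}
Let $g\geq3$ and $r\geq2$, and let $E\in M(k)$ be very stable. Then
$\alpha(E)\geq r$. Moreover:
\begin{enumerate}
\item If $\Sigma(k)\neq\emptyset$, then $\alpha(E)=r$ and this value is
attained on a Hecke curve. So McKinnon's conjecture holds at $E$.
\item If $\Sigma(k)=\emptyset$ and $\Sigma$ is not hyperelliptic (over $\CC$),
then $\alpha(E)>r$.
\end{enumerate}
\end{thm}

\begin{proof}
Discarding finitely many terms of a sequence converging to $E$, we may assume
that the $E_i$ are very stable and different from $E$. By
proposition~\ref{prop:Y} and lemma~\ref{lem:wedge}, they are not base points
of $H^0(\Theta\ox\fm_E^r)$. So $\alpha(E)\geq r$ by
lemma~\ref{lem:liouville}(1). Part (1) now follows from lemmas~\ref{lem:hecke}
and~\ref{lem:liouville}(3).

For (2), the description of $Y(E,E_i)$ by theta divisors of Hecke transforms
shows that it is invariant under $\Aut(\CC/k)$. It has at most one point by
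proposition~\ref{prop:Y}, so it is contained in $\Sigma(k)=\emptyset$. Thus
all the $E_i$ lie in $U_E$, and lemmas~\ref{lem:wedge}(3)
and~\ref{lem:liouville}(2) give $\alpha(E)\geq r+\delta$.
\end{proof}

\begin{rem}
\label{rem:faltings}
For any non-hyperelliptic $\Sigma$, the same proof shows that a sequence with
$\alpha(E,\{E_i\})<r+\delta$ has almost all its terms in the union of the sets
$\{E'\mid x\in Y(E,E')\}$, for $x\in\Sigma(k)$. This is a finite union by
Faltings' theorem.
\end{rem}

\begin{ex}
\label{ex:quartic}
Case (2) does occur. Let $\Sigma$ be the plane quartic over $\QQ$ given by
$$
  x^4+y^4+z^4-x^2y^2+y^2z^2-z^2x^2+x^2yz-xy^2z+xyz^2=0 .
$$
It has no points over $\mathbb{F}_2$, so $\Sigma(\QQ)=\emptyset$. Modulo $2$
the partial derivatives are $yz(y+z)$, $zx(z+x)$ and $xy(x+y)$. Their common
zeroes lie in $\PP^2(\mathbb{F}_2)$, so $\Sigma$ is smooth. At $(1:t:t^2)$ the
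quartic takes the value $(t^3+t+1)(t^5-t+1)$. Hence $\Sigma$ has a closed
point $P$ of degree $3$, and we may take $\Lambda=K(-P)$. For $m$ large, the
extensions of $\Lambda^{m(r-1)+1}$ by $(\Lambda^{-m})^{\oplus(r-1)}$ form an
affine space over $\QQ$ which dominates $M$. So the very stable points of
$M(\QQ)$ are Zariski dense, and all of them have $\alpha(E)>\varepsilon(E)=r$.
\end{ex}

\section{The case of rank $r=2$}
\label{sec:rank2}

In rank two we can treat every point of $M$, for all $g\geq2$. We use three
known results.
\begin{itemize}
\item A semistable bundle $F$ of rank two and degree $0$ has
$\theta_F\neq0$~\cite{Ray}. So all the points of $M$ are regular.
\item If $\Sigma$ is not hyperelliptic, two such bundles with the same
determinant and the same theta divisor are S-equivalent~\cite{BV}~\cite{GI}.
\item If $\Sigma$ is hyperelliptic, then $M$ is isomorphic to the variety of
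$(g-1)$-dimensional subspaces of $\CC^{2g+2}$ which are isotropic for a smooth
pencil of quadratic forms~\cite{DR}.
\end{itemize}
By lemma~\ref{lem:wedge}(1), $|\Theta|$ defines an injective morphism. It
takes lines to lines, so two points of $M$ are joined by at most one line.

\begin{prop}
\label{prop:Y2}
Let $r=2$, let $\Sigma$ be non-hyperelliptic, and let $E\neq E'$ be points of
$M$.
\begin{enumerate}
\item If $Y(E,E')$ is infinite, then $E$ and $E'$ are joined by a line.
\item If neither $E$ nor $E'$ lies on a line, then $Y(E,E')$ has at most one
point.
\end{enumerate}
\end{prop}

\begin{proof}
For $x\in Y(E,E')$ there are S-equivalent Hecke transforms $E_\lambda$ and
$E'_\mu$ at $x$. If they are not stable, they contain line subbundles
$L\subset E$ and $L'\subset E'$ of degree $0$ with $L\cong L'$ or
$L\ox L'\cong\Lambda(-x)$. This cannot happen in case (2). In case (1), the
first alternative gives the line we want. The second one holds for finitely
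many $x$, because there are finitely many $L$ and $L'$ (see the proof of
lemma~\ref{lem:hecke}). So we need only consider the points $x$ for which
$E_\lambda$ and $E'_\mu$ are stable, and hence isomorphic.

Such an isomorphism is a meromorphic map $f_x:E\dashrightarrow E'$, regular
away from $x$ and with at most a simple pole at $x$. Its determinant is a
non-zero constant, which we normalise to be $1$. There is a pole, since
$\Hom(E,E')=0$. So the $f_x$ are linearly independent over $\CC$. The
meromorphic maps $E\dashrightarrow E'$ form a four-dimensional vector space
over $\CC(\Sigma)$, on which $\det$ is a quadratic form. Let $b$ be the
associated bilinear form. For $x\neq y$ we have
$b(f_x,f_y)\in H^0(\cO(x+y))=\CC$, so $\det$ takes constant values on the
complex span of the $f_x$.

Let us prove (2). Given $x\neq y$, some $f_x+cf_y$ with $c\in\CC$ has
determinant zero, and so has rank one. It gives a non-zero map from a quotient
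line bundle of $E$ to $L'(x+y)$, for a line subbundle $L'\subset E'$. By
proposition~\ref{prop:lines} the former has degree at least $2$ and the latter
has degree at most $1$, a contradiction.

For (1) take five points $x_1,\dots,x_5$, with maps $f_1,\dots,f_5$. The
constant matrix $(b(f_i,f_j))$ has rank at most $4$. So there is a non-zero
complex combination $h$ of the $f_j$ with $b(h,f_j)=0$ for all $j$. Then
$\det h=0$. Let $L\subset E$ and $L'\subset E'$ be the line subbundles given
by the kernel and the image of $h$. The condition $b(h,f_j)=0$ says that $f_j$
takes $L$ to $L'$.

So $f_j$ induces meromorphic maps $u_j:L\dashrightarrow L'$ and
$u_j^{-1}:\Lambda\ox L^{-1}\dashrightarrow\Lambda\ox L'^{-1}$, each of them
with at most a simple pole at $x_j$ and no other poles. The divisor of $u_j$
is therefore $m\,x_j$, where $m=\deg L'-\deg L\in\{-1,0,1\}$. Since $x_1$ and
$x_2$ are not linearly equivalent, $m=0$. Thus we may identify $L$ with $L'$,
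and the $u_j$ are constants.

Let $\eta,\eta'\in H^1(L^2\ox\Lambda^{-1})$ be the extension classes of $E$
and $E'$. The class $u_j\eta-u_j^{-1}\eta'$ is non-zero, as $E\not\cong E'$.
The existence of $f_j$ means that it dies in $H^1(L^2\ox\Lambda^{-1}(x_j))$,
so it is the coboundary of a polar part at $x_j$. Any three of these classes
are linearly dependent. Hence
$$
  H^0\bigl(L^2\ox\Lambda^{-1}(x_1+x_2+x_j)\bigr)\neq0,\qquad j=3,4 .
$$
This forces $\deg L\geq-1$. If $\deg L=-1$ both line bundles are trivial,
which is impossible as $x_3\neq x_4$. So $\deg L=0$, and $E$ and $E'$ are
joined by a line.
\end{proof}

\begin{cor}
\label{cor:tangent}
Let $r=2$ and let $\Sigma$ be any curve of genus $g\geq2$. If $E\neq E'$ are
not joined by a line, then some section of $\Theta$ vanishes to order at least
two at $E$ and does not vanish at $E'$.
\end{cor}

\begin{proof}
For $\Sigma$ non-hyperelliptic this follows from proposition~\ref{prop:Y2} and
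lemma~\ref{lem:wedge}. For $\Sigma$ hyperelliptic, consider the Pl\"ucker
embedding of $M\subset\mathrm{Gr}(g-1,2g+2)$. Adjunction gives $K_M=\cO(-2)$,
so $\cO(1)=\Theta$. The subspace corresponding to a decomposable vector
$\omega$ is isotropic for a quadratic form if and only if the form vanishes on
all the contractions of $\omega$ with elements of
$\bigwedge^{g-2}(\CC^{2g+2})^*$. These conditions are quadratic in $\omega$,
as are the Pl\"ucker relations. So $M$ is cut out set-theoretically by
quadrics. If $E'$ were in the embedded tangent space at $E$, the line joining
them would lie in each of these quadrics, and so in $M$. Hence some hyperplane
contains the tangent space and misses $E'$.
\end{proof}

\begin{thm}
\label{thm:sesh2}
Let $r=2$ and $g\geq2$. Then $\varepsilon(E)=1$ if $E\in M$ has a line
subbundle of degree $0$, and $\varepsilon(E)=2$ otherwise.
\end{thm}

\begin{proof}
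The upper bounds are given by proposition~\ref{prop:lines} and
lemma~\ref{lem:hecke}. The lower bounds follow from lemma~\ref{lem:wedge}(1)
and corollary~\ref{cor:tangent}, as in theorem~\ref{thm:sesh}.
\end{proof}

\begin{thm}
\label{thm:main2}
Let $r=2$ and $g\geq2$. Let $\Sigma$ and $\Lambda$ be defined over a number
field $k$, let $v$ be any place of $k$, and let $E\in M(k)$.
\begin{enumerate}
\item If $E$ lies on a line defined over $k$, then $\alpha(E)=1$ and this
value is attained on the line.
\item Otherwise $\alpha(E)\geq2$. If $\Sigma(k)\neq\emptyset$, then
$\alpha(E)=2$ and this value is attained on a Hecke curve.
\item If $\Sigma(k)=\emptyset$, $\Sigma$ is not hyperelliptic and $E$ lies on
no complex line, then $\alpha(E)>2$.
\end{enumerate}
In particular, if $\Sigma(k)\neq\emptyset$ then McKinnon's conjecture holds at
every point of $M(k)$.
\end{thm}

\begin{proof}
Part (1) follows from lemmas~\ref{lem:wedge}(1) and~\ref{lem:liouville}, with
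$e=1$.

A line joining $E$ to another point of $M(k)$ is unique, so it is defined over
$k$. Thus in case (2) no point of $M(k)$ is joined to $E$ by a line. By
corollary~\ref{cor:tangent}, $E$ is the only rational base point of
$H^0(\Theta\ox\fm_E^2)$. Now we apply lemmas~\ref{lem:liouville}
and~\ref{lem:hecke}.

For (3), the union of the lines is closed by proposition~\ref{prop:lines}, so
a sequence converging to $E$ eventually avoids it. By
proposition~\ref{prop:Y2}(2), the invariant set $Y(E,E_i)$ has then at most
one point, and so it is empty. We conclude by lemmas~\ref{lem:wedge}(3)
and~\ref{lem:liouville}(2).
\end{proof}

\begin{thebibliography}{99}

\bibitem{Be} A. Beauville, Fibr\'es de rang deux sur une courbe, fibr\'e
d\'eterminant et fonctions th\^eta II, \emph{Bull. Soc. Math. France}
\textbf{119} (1991), 259--291.

\bibitem{BV} S. Brivio and A. Verra, The theta divisor of $SU_C(2,2d)^s$ is
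very ample if $C$ is not hyperelliptic, \emph{Duke Math. J.} \textbf{82}
(1996), 503--552.

\bibitem{DR} U. V. Desale and S. Ramanan, Classification of vector bundles of
rank 2 on hyperelliptic curves, \emph{Invent. Math.} \textbf{38} (1976),
161--185.

\bibitem{DN} J.-M. Dr\'ezet and M. S. Narasimhan, Groupe de Picard des
vari\'et\'es de modules de fibr\'es semi-stables sur les courbes
alg\'ebriques, \emph{Invent. Math.} \textbf{97} (1989), 53--94.

\bibitem{FL} W. Fulton and R. Lazarsfeld, On the connectedness of degeneracy
loci and special divisors, \emph{Acta Math.} \textbf{146} (1981), 271--283.

\bibitem{GI} B. van Geemen and E. Izadi, The tangent space to the moduli space
of vector bundles on a curve and the singular locus of the theta divisor of
the Jacobian, \emph{J. Algebraic Geom.} \textbf{10} (2001), 133--177.

\bibitem{Hu} Z. Huang, Rational approximations on toric varieties,
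\emph{Algebra Number Theory} \textbf{15} (2021), 461--512.

\bibitem{Hw} J.-M. Hwang, Tangent vectors to Hecke curves on the moduli space
of rank 2 bundles over an algebraic curve, \emph{Duke Math. J.} \textbf{101}
(2000), 179--187.

\bibitem{La} G. Laumon, Un analogue global du c\^one nilpotent,
\emph{Duke Math. J.} \textbf{57} (1988), 647--671.

\bibitem{Lin} \emph{Linear bounds for generalized theta functions},
arXiv:2612.46892.

\bibitem{McK} D. McKinnon, A conjecture on rational approximations to rational
points, \emph{J. Algebraic Geom.} \textbf{16} (2007), 257--303.

\bibitem{MR1} D. McKinnon and M. Roth, Seshadri constants, Diophantine
approximation, and Roth's theorem for arbitrary varieties,
\emph{Invent. Math.} \textbf{200} (2015), 513--583.

\bibitem{MR2} D. McKinnon and M. Roth, An analogue of Liouville's theorem and
an application to cubic surfaces, \emph{Eur. J. Math.} \textbf{2} (2016),
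929--959.

\bibitem{MS} D. McKinnon and M. Satriano, Approximating rational points on
toric varieties, \emph{Trans. Amer. Math. Soc.} \textbf{374} (2021),
3557--3577.

\bibitem{Mum} D. Mumford, \emph{Abelian varieties}, Oxford University Press,
1970.

\bibitem{Mu} V. Mu\~noz, First quantum correction for the moduli space of
stable bundles over a Riemann surface, arXiv preprint, November 1997.

\bibitem{NR} M. S. Narasimhan and S. Ramanan, Geometry of Hecke cycles I, in
\emph{C. P. Ramanujam, a tribute}, Springer, 1978, 291--345.

\bibitem{PP} G. Pareschi and M. Popa, Generic vanishing and minimal cohomology
classes on abelian varieties, \emph{Math. Ann.} \textbf{340} (2008), 209--222.

\bibitem{Po} M. Popa, Generalized theta linear series on moduli spaces of
vector bundles on curves, arXiv:0712.3192.

\bibitem{Ra} S. Ramanan, The moduli spaces of vector bundles over an algebraic
curve, \emph{Math. Ann.} \textbf{200} (1973), 69--84.

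\bibitem{Ray} M. Raynaud, Sections des fibr\'es vectoriels sur une courbe,
\emph{Bull. Soc. Math. France} \textbf{110} (1982), 103--125.

\bibitem{Sun} X. Sun, Minimal rational curves on moduli spaces of stable
bundles, \emph{Math. Ann.} \textbf{331} (2005), 925--937.

\end{thebibliography}

\end{document}
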